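\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H^2}
\newcommand{\TX}{\mathcal T(X)}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\Hopf}{Hopf}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Hopf differentials and the Teichm\"uller space of an ideal 2-dimensional simplicial complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove analogues of the theorems of Sampson, Wolf and Hubbard--Masur for ideal hyperbolic 2-dimensional simplicial complexes. The Hopf differentials of the facewise harmonic diffeomorphisms of Freidin--Gras Andreu embed the Teichm\"uller space of any finite complex properly in a Banach space, and the directions at infinity of the image form its boundary of projective measured foliations. Injectivity comes from a fixed point index argument. The same argument shows that a harmonic diffeomorphism onto a compact hyperbolic surface with geodesic boundary is determined by its Hopf differential, whatever its boundary values.
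\end{abstract}

\section{Introduction}

Charitos and Papadopoulos \cite{CP} associate to a finite 2-dimensional simplicial complex $X$ the Teichm\"uller space $\TX$ of complete metrics in which every face is an ideal hyperbolic triangle. They compactify it by measured foliations, in analogy with Thurston's compactification for surfaces.

For a closed surface, both the Teichm\"uller space and its boundary can be recovered from harmonic maps. Fix the domain, and assign to each hyperbolic target the Hopf differential of the harmonic map. Sampson \cite{S} proved that this assignment is injective. Wolf \cite{W1} proved that it is a homeomorphism onto the space of holomorphic quadratic differentials, and that its radial compactification is Thurston's. The boundary correspondence is the theorem of Hubbard and Masur \cite{HM}, which Wolf \cite{W2} later derived from harmonic maps to trees.

Harmonic maps from 2-complexes and their Hopf differentials were studied by Daskalopoulos and Mese \cite{DM}. Freidin and Gras Andreu \cite{FG1,FG2} set out to bring such maps into the Teichm\"uller theory of complexes. Between any two points of $\TX$ they construct a map $u_D$ of least energy among simplicial maps that are diffeomorphisms of the open faces. They leave open how Hopf differentials are related to $\TX$ and to the foliations of \cite{CP}. We answer both questions for $u_D$, on every finite complex.

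The classical proof of injectivity applies the maximum principle to the Bochner equation. On a face of a complex this requires a boundary condition, and the boundary values of the map are among the unknowns. We use a topological argument instead. Iwaniec, Kovalev and Onninen \cite{IKO} exploited the fact that the difference of two orientation-preserving planar maps with the same Hopf differential has nonnegative Jacobian, and Martin and Yao \cite{MY} derive uniqueness results from it. We combine this observation with the fixed point index, in the spirit of He and Schramm \cite{HS}. The new step is to show that, when the targets have geodesic boundary, any discrepancy in boundary values produces a negative index after one map is moved by a suitable isometry.

Section~\ref{SBack} fixes notation, and Section~\ref{SExist} recasts the construction of $u_D$ as a convex minimization problem. Section~\ref{SRigid} contains the index argument. Besides injectivity for complexes, it gives Sampson's theorem for bordered surfaces with no boundary condition.

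\begin{theorem*}[cf. Corollary~\ref{bordered}]
Let $\Sigma$ be a compact Riemann surface with nonempty boundary, and let $S_1,S_2$ be compact oriented hyperbolic surfaces with geodesic boundary. Let $f_j:\Sigma\to S_j$ be continuous maps that restrict to orientation-preserving harmonic diffeomorphisms of the interiors. If their Hopf differentials agree, then $f_2=I\circ f_1$ for an isometry $I:S_1\to S_2$.
\end{theorem*}

Now fix a domain metric $\sigma\in\TX$. Let $\Q$ be the Banach space of integrable quadratic differentials that are holomorphic on each open face, with the $L^1$ norm. Shift parameters make $\TX$ a vector space, and each $s\in\TX$ has a horocyclic measured foliation $F(s)$. In Section~\ref{STripod} we realize these foliations by minimizing the energy of maps to tripods.

\begin{theorem*}[cf. Theorem~\ref{HM}]
There is a proper embedding $q:\TX\to\Q$, positively homogeneous of degree two, such that the vertical foliations of $q(s)$ on the faces fit together along the edges and represent $F(s)$.
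\end{theorem*}

Let $\Phi(s)\in\Q$ be the Hopf differential of the map $u_D$ from $\sigma$ to $s$. In Section~\ref{SAsym} we compare $\Phi$ with $q$ and obtain the main result.

\begin{theorem*}[cf. Theorem~\ref{main}]
The map $\Phi:\TX\to\Q$ is a proper topological embedding, and
\[
\|\Phi(s)-q(s)\|\le C(1+|s|)^{3/2}.
\]
The map $\Phi/(1+\|\Phi\|)$ extends to a homeomorphism from the compactification of $\TX$ by projective measured foliations onto the closure of its image. It sends $[F(s)]$ to $q(s)/\|q(s)\|$.
\end{theorem*}

One part of Wolf's theorem does not carry over: the image of $\Phi$ need not be a vector space (Proposition~\ref{nonlinear}). Harmonic maps nevertheless give global coordinates in a vector space, through the differential of the energy (Proposition~\ref{gradient}). We make no claim about the unconstrained minimizer that is also constructed in \cite{FG1}, or about the Teichm\"uller maps sought in \cite{FG2}.

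\section{Background}\label{SBack}

\subsection{Complexes and Shift Parameters}

As in \cite{FG1}, $X$ is a connected space obtained from finitely many triangles by identifying sides, and its edges are oriented. We speak of the \emph{sides} and \emph{corners} of a face, and keep the words \emph{edge} and \emph{vertex} for their images in $X$. Since all identifications are made along sides, the link of each vertex is a connected graph. We orient each face arbitrarily.

Model each face $T$ on an ideal triangle $\Delta_T\subset\Hyp$, sides included. For a side $a$, let $\gamma_a:\R\to\Delta_T$ be its unit speed parametrization in the direction of its edge, with $\gamma_a(0)$ the foot of the altitude. Write $a^\pm$ for the corners at $\gamma_a(\pm\infty)$. For a corner $c$, put the vertices of $\Delta_T$ at $0,1,\infty$ in the upper half-plane, with $c$ at $\infty$, and set $b_c=\log y$. Then $b_{a^\pm}(\gamma_a(t))=\pm t$, and the three sets $\{b_c>0\}$ are disjoint.

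A list of real numbers $(s_a)$, one for each side, defines an ideal hyperbolic metric: we declare $\gamma_a(t-s_a)$ to be the point with coordinate $t$ on the edge containing $a$. Two lists are identified if they differ by a constant on each edge. The differences $s_a-s_{a'}$ along an edge are the shift parameters. The metric is complete exactly when horocycles close up around the vertices (\cite{CP}; see \cite[\S2.2.2]{FG1}). This means that there are numbers $h_c$ and $t_e^\pm$ with
\begin{equation}\label{complete}
t_e^\pm=s_a\pm h_{a^\pm}\qquad\text{for every side $a$ of every edge $e$},
\end{equation}
so that the arcs $\{b_c=h_c\}$ fit together. Thus $\TX$ is a finite-dimensional vector space. We write $s$ for its elements and fix a norm $|\cdot|$ on it.

Because links are connected, \eqref{complete} determines the $h_c$ up to one additive constant at each vertex. We write $h_c(s)$, $t^\pm_e(s)$ for the solution in which the smallest $h_c$ at each vertex is zero.

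\subsection{Measured Foliations}

Let $Y_T$ be the tripod with three infinite legs indexed by the corners of $T$. We realize it as the union of the nonnegative coordinate axes in $\R^3$, with the path metric. The map
\[
\pi=(\max(b_c,0))_c:\Delta_T\to Y_T
\]
is 1-Lipschitz, and each $\pi\circ\gamma_a$ is a unit speed geodesic line. The fibers of $\pi$, with the central fiber collapsed to a singular leaf, form the horocyclic measured foliation.

For the metric $s$, the leaves with $b_c>h_c(s)$ make up copies of the vertex links. Discarding them leaves a measured foliation $F(s)$ in which the leaves cutting off the corner $c$ have total measure $h_c(s)$. Its leaf space in $T$ is the finite tripod $Y_T(s)\subset Y_T$ with legs of length $h_c(s)$. Conversely, suppose that corner weights $h_c\ge0$ vanish at some corner of each vertex, and that $h_{a^+}+h_{a^-}$ depends only on the edge containing $a$. Then they come from exactly one $s$, namely $s_a=h_{a^-}$.

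We use the compactification by measured foliations in these coordinates. Thus $\overline{\TX}$ is the closed ball obtained by adding the projective classes $[F(s)]$, $s\ne0$, where $s_n\to[F(s)]$ means that $|s_n|\to\infty$ and $s_n/|s_n|\to s/|s|$.

\subsection{Function Spaces}

Fix $\sigma\in\TX$. Constants $C$ depend only on $X$, $\sigma$ and the norm. We identify each open face of $(X,\sigma)$ conformally with the unit disc $D$, so that its corners become three points of $\partial D$. The letter $Z$ stands for either target, $\Delta$ or $Y$. Put $\gamma_a^\Delta=\gamma_a$ and $\gamma_a^Y=\pi\circ\gamma_a$.

\begin{definition}
The class $\A_Z(s)$ consists of the families $u=(u_T)$, with $u_T\in W^{1,2}(D,Z_T)$, for which there are nondecreasing functions $g_e:\R\to\R$ such that
\begin{equation}\label{trace}
u_T(\gamma_a(t-\sigma_a))=\gamma_a^Z(g_e(t)-s_a)
\end{equation}
in the sense of traces, whenever $a$ is a side of $T$ lying in the edge $e$.
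\end{definition}

So $\A_\Delta(s)$ is the class of finite energy simplicial maps from $\sigma$ to $s$ that are weakly monotone on edges. We set
\[
E(u)=\sum_T\int_D|\nabla u_T|^2,\qquad
\Hopf(u)=\big(|u_x|^2-|u_y|^2-2i\langle u_x,u_y\rangle\big)\,dz^2 .
\]
Maps to a tripod have rank at most one, so $\|\Hopf(u)\|=E(u)$ when $Z=Y$.

Both targets are proper CAT(0) spaces. We use the following facts from Korevaar and Schoen \cite[Theorems 1.6.1, 1.12.2, 1.13, 2.2 and 2.4.6]{KS}, valid on bounded Lipschitz domains.
\begin{enumerate}
\item A sequence bounded in $L^2$ and in energy has an $L^2$ convergent subsequence. Along it the traces converge in $L^2$, and the energy is lower semicontinuous.
\item The Dirichlet problem with Sobolev boundary data has a unique energy minimizing solution, and this solution is locally Lipschitz.
\end{enumerate}
By uniqueness and nearest point projection, a solution whose trace lies in a closed convex set takes its values there. By domain variations, its Hopf differential is holomorphic. Solutions with values in $\Delta_T$ are harmonic maps to $\Hyp$, hence real analytic in the interior.

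\section{Existence of minimizing maps}\label{SExist}

\subsection{Convexity}

Let $u\in\A_Z(s)$ and $v\in\A_Z(s')$, and let $m(z)$ be the midpoint of $u(z)$ and $v(z)$. The lines $\gamma_a^Z$ are geodesics, and an average of nondecreasing functions is nondecreasing. Hence $m\in\A_Z(\frac{s+s'}2)$.

\begin{lemma}\label{convex}
The number $K=2E(u)+2E(v)-4E(m)$ is nonnegative, and
\[
\|\Hopf(u)-\Hopf(v)\|\le 2\sqrt K\,\big(\sqrt{E(u)}+\sqrt{E(v)}\big).
\]
\end{lemma}

\begin{proof}
Convexity of the distance gives $2|m_\xi|\le|u_\xi|+|v_\xi|$ in each direction $\xi$. Summing over an orthonormal frame, we get
\[
\sum_T\int_D\sum_\xi(|u_\xi|-|v_\xi|)^2\le K .
\]
The real part of the coefficient of $\Hopf(u)$ is $|u_x|^2-|u_y|^2$. Up to sign, the imaginary part is the same expression in the frame rotated by $\pi/4$. Apply the Cauchy--Schwarz inequality to each part.
\end{proof}

\begin{proposition}\label{exist}
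The energy attains its minimum $E_Z(s)$ on $\A_Z(s)$, and $E_Z$ is a convex function on $\TX$. All minimizers have the same Hopf differential, which lies in $\Q$ and depends continuously on $s$. Denote it by $\Phi(s)$ if $Z=\Delta$ and by $q(s)$ if $Z=Y$. Then
\begin{equation}\label{quadratic}
q(\lambda s)=\lambda^2q(s)\quad(\lambda\ge0),\qquad C^{-1}|s|^2\le\|q(s)\|=E_Y(s)\le C|s|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Choose smooth increasing functions $g_e$ equal to $t+t_e^\pm(s)-t_e^\pm(\sigma)$ near $\pm\infty$. By \eqref{complete}, the boundary values \eqref{trace} for $Z=\Delta$ extend near a corner $c$ by the map $(x,y)\mapsto(x,e^{h_c(s)-h_c(\sigma)}y)$, which has bounded energy density. Extend by a Lipschitz map over the compact remainder of each face. This gives an element of $\A_\Delta(s)$, and composing with $\pi$ gives an element of $\A_Y(s)$.

Take a minimizing sequence. The distance from $u_T$ to the line $\gamma_a^Z$ has zero trace on $a$, so it is bounded in $L^2(D)$ by the Poincar\'e inequality. In $Z_T$, the distance to the center exceeds the largest of the distances to the three lines by at most a constant. The sequence is therefore bounded in $L^2$. Condition \eqref{trace} survives almost everywhere convergence of traces, so a subsequence converges to a minimizer.

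Apply Lemma~\ref{convex} to minimizers $u,v$ for $s,s'$. We find
\begin{equation}\label{defect}
0\le K\le 2E_Z(s)+2E_Z(s')-4E_Z\big(\tfrac{s+s'}2\big).
\end{equation}
Geodesic interpolation with other weights shows in the same way that $E_Z$ is convex, hence continuous. Uniqueness and continuity of the Hopf differential now follow from \eqref{defect} and the lemma.

Homogeneity of $q$ comes from scaling the tripods. If $E_Y(s)=0$, each $u_T$ is a constant lying on all three lines, so it is the center. Then $g_e\equiv s_a$ for every side $a$ in $e$, which means $s=0$. Continuity and homogeneity give \eqref{quadratic}.
\end{proof}

\subsection{Regularity}

We compactify $\Delta_T$ in the Klein model, where it is a Euclidean triangle. In this model Euclidean distance is at most hyperbolic distance, and the two notions of convexity agree.

\begin{proposition}\label{continuous}
Let $u\in\A_Z(s)$ be a minimizer. If $Z=Y$, then $u_T$ takes values in $Y_T(s)$. In both cases $u_T$ extends continuously to $\overline D$, with values in $\overline{\Delta_T}$ or $Y_T(s)$. It sends the corner $c$ to the ideal vertex $c$ if $Z=\Delta$, and to the tip of the leg $c$ of $Y_T(s)$ if $Z=Y$.
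\end{proposition}

\begin{proof}
Suppose first that $Z=Y$, and write $u^c$ for the coordinates of $u_T$. Retracting each $Y_T$ onto $Y_T(s)$ truncates $g_e$ to $[t_e^-(s),t_e^+(s)]$, so it preserves $\A_Y(s)$. By minimality, $(u^c-h_c(s))^+$ has zero energy. It vanishes on the side opposite $c$, and hence everywhere.

In both cases the trace has one-sided limits at each $\zeta\in\partial D$, by monotonicity. The Courant--Lebesgue lemma gives radii $r_k\to0$ such that the images of the arcs $D\cap\partial B_{r_k}(\zeta)$ have lengths tending to zero, and endpoints given by the trace. So the two limits are the same point $p$. Given a closed convex neighborhood of $p$, the trace of $u_T$ on the boundary of $D\cap B_{r_k}(\zeta)$ lies in it for large $k$. The image of $D\cap B_{r_k}(\zeta)$ then lies in it too. This proves continuity.

The image of a corner $c$ lies in the closures of both adjacent lines. For $Z=\Delta$ it is therefore the ideal vertex. For $Z=Y$ it lies on the leg $c$. If $c=a^\pm$ and $a$ lies in $e$, its distance from the tip is $|t_e^\pm(s)-g_e(\pm\infty)|$. As links are connected, this distance is the same for all corners at a vertex. It is zero at a corner with $h_c(s)=0$.
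\end{proof}

The next lemma is the topological part of Kneser's argument \cite{Kn}.

\begin{lemma}\label{kneser}
Let $w:\overline D\to\R$ be continuous, let $r\in\R$, and put $U^\pm=\{\pm(w-r)>0\}$. Suppose that each set $U^\pm\cap\partial D$ is connected and that every component of $U^\pm$ meets $\partial D$. Then each $U^\pm\cap D$ is connected. Suppose also that $w(z)=r$ at a point $z\in D$ near which $w$ is a nonconstant analytic solution of $\dv(\omega\nabla w)=0$, with $\omega$ smooth and positive. Then $\nabla w(z)\ne0$.
\end{lemma}

\begin{proof}
The sets $U^\pm$ are connected and relatively open, so they stay connected when $\partial D$ is removed. If $\nabla w(z)=0$, the leading Taylor term of $w-r$ is a harmonic polynomial of degree at least two. Hence four short segments leave $z$ on which $w-r$ has alternating signs. Join the two positive ones within $U^+\cap D$ to form a Jordan curve through $z$. It separates the two negative ones, a contradiction.
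\end{proof}

\begin{proposition}\label{diffeo}
A minimizer in $\A_\Delta(s)$ is an orientation-preserving diffeomorphism on each open face.
\end{proposition}

\begin{proof}
In the hyperboloid model, $u_T=(f^0,f^1,f^2)$ satisfies $f_{xx}+f_{yy}=|\nabla u_T|^2f$. The Klein coordinates $k=(f^1/f^0,f^2/f^0)$ therefore satisfy $\dv((f^0)^2\nabla k)=0$. Let $w=\ell\circ k$, where $\ell$ is a nonzero linear functional. Since $k$ runs monotonically once around a Euclidean triangle, $w$ is nonconstant and the sets $U^\pm\cap\partial D$ are connected for every $r$. The maximum principle supplies the other hypothesis of Lemma~\ref{kneser}. So no such $w$ has a critical point, and $k$ is a local diffeomorphism. It maps $D$ properly to the open triangle, and its boundary map has degree one. The claim follows.
\end{proof}

\section{Rigidity of Hopf differentials}\label{SRigid}

\subsection{The Index Argument}

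In this section $\overline{\Hyp}$ is the closed unit disc of the Klein model. Let $\Lambda\subset\partial D$ be a closed set with at least three points. We call the components of $\partial D\setminus\Lambda$ \emph{gaps}.

\begin{definition}
A continuous map $f:\overline D\to\overline{\Hyp}$ is \emph{polygonal}, with vertex set $\Lambda$, if
\begin{enumerate}
\item $f|_D$ is a smooth orientation-preserving local diffeomorphism into $\Hyp$;
\item $f$ maps $\Lambda$ injectively, preserving cyclic order, onto a subset of length zero of the circle at infinity;
\item $f$ maps each gap weakly monotonically onto the open geodesic joining the images of its endpoints.
\end{enumerate}
\end{definition}

\begin{theorem}\label{rigid}
Let $f_1,f_2$ be polygonal maps with the same vertex set and the same Hopf differential. Then $f_2=M\circ f_1$ on $\partial D$ for some orientation-preserving isometry $M$ of $\Hyp$.
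\end{theorem}

We need two lemmas about such a pair of maps. When $F=f_1-f_2$ has no zero on $\partial D$, let $\wind(f_1,f_2)$ be the winding number of $F|_{\partial D}$ about $0$.

\begin{lemma}\label{positive}
For almost every orientation-preserving isometry $M$, we have $Mf_1\ne f_2$ at every point of $\partial D$, and $\wind(Mf_1,f_2)\ge0$.
\end{lemma}

\begin{proof}
On a gap, $(f_1,f_2)$ traces a locally rectifiable curve in $\Hyp\times\Hyp$. The isometries taking one given point to another form a circle. So the $M$ that produce a coincidence on a gap form a null set in the three-dimensional isometry group.

Next fix $M$. The pairs $(\arg Mf_1(x),\arg f_2(x))$, $x\in\Lambda$, form a monotone graph with null projections, hence a set of length zero. The differences of these arguments thus form a null set. So for almost every rotation $R$ about $0$, the maps $RMf_1$ and $f_2$ have no coincidence on $\Lambda$. By Fubini's theorem the first claim holds.

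The map $(M,z)\mapsto Mf_1(z)-f_2(z)$ is a submersion for $z\in D$. By parametric transversality, for almost every $M$ all zeros of $Mf_1-f_2$ are nondegenerate. At such a zero, the differentials of $Mf_1$ and $f_2$ take values in the same tangent plane. Identify this plane isometrically with $\mathbb C$, preserving orientation, and write the differentials as $A_j\,dz+B_j\,d\bar z$, where $|B_j|<|A_j|$. Equality of the Hopf differentials says that $A_1\overline{B_1}=A_2\overline{B_2}=:\kappa$. Then $|\kappa|^2=|A_1B_1A_2B_2|<|A_1A_2|^2$, and
\[
|B_1-B_2|=\frac{|\kappa|}{|A_1A_2|}\,|A_1-A_2|\le|A_1-A_2| .
\]
The difference of the differentials therefore has nonnegative determinant. So every zero has index $+1$, and the winding number counts the zeros.
\end{proof}

Lift $\partial D$ to $\R$ and $\Lambda$ to $\tilde\Lambda\subset\R$. On $\tilde\Lambda$ write $f_j=e^{i\alpha_j}$, where $\alpha_j$ is continuous and increasing and $\alpha_j(x+2\pi)=\alpha_j(x)+2\pi$. Put $\delta=\alpha_1-\alpha_2$. If $F$ has no zero on $\partial D$, choose a continuous branch of $\arg F$ on $\R$, and define on $\tilde\Lambda$
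\[
\vartheta=\arg F-\frac{\alpha_1+\alpha_2}2-\frac\pi2 .
\]
Over one period,
\begin{equation}\label{drop}
\vartheta(x)-\vartheta(x+2\pi)=2\pi\big(1-\wind(f_1,f_2)\big).
\end{equation}

\begin{lemma}\label{monotone}
Suppose $F$ has no zero on $\partial D$ and $\delta$ takes both signs. Then $\vartheta$ is nonincreasing. It is an even multiple of $\pi$ where $\delta>0$ and an odd multiple where $\delta<0$.
\end{lemma}

\begin{proof}
If $\delta(x)\ge2\pi$, then $\alpha_1(x')\ge\alpha_1(x)\ge\alpha_2(x+2\pi)\ge\alpha_2(x')$ for $x\le x'\le x+2\pi$, so $\delta$ is never negative. This and the symmetric argument give $|\delta|<2\pi$. The statement about multiples of $\pi$ follows from
\[
F=2i\sin(\delta/2)\,e^{i(\alpha_1+\alpha_2)/2}.
\]
Being continuous and discrete valued, $\vartheta$ changes only across finitely many gaps in each period. Consider one gap. Across it $\alpha_1+\alpha_2$ strictly increases, and $f_1,f_2$ run along two Euclidean chords.

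If $\delta$ changes sign across the gap, the arcs cut off by the chords are strictly nested, so the closed chords are disjoint. Then $F$ stays in a compact convex set that misses $0$, and $\arg F$ changes by less than $\pi$. The increment of $\vartheta$ is an odd multiple of $\pi$ less than $\pi$, so it is negative.

Suppose $\delta$ does not change sign. Let $\ell\ne0$ be a linear functional that is constant on the first chord. Then $\ell\circ F$ is monotone on the gap. So $F$ travels first in one closed half-plane bounded by $\ker\ell$ and then in the other, and $\arg F$ changes by at most $2\pi$. The increment of $\vartheta$ is an even multiple of $\pi$ less than $2\pi$, so it is at most zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
We may replace $f_1$ by $Mf_1$ at will. By Lemma~\ref{positive} and \eqref{drop}, for almost every $M$ the function $\vartheta$ drops by at most $2\pi$ over a period. We show that if the theorem fails, the drop is at least $4\pi$ for almost every $M$ in some open set.

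Normalize $f_1$ to agree with $f_2$ at three points of $\Lambda$, and choose the lifts so that $\delta=0$ there. Suppose $\delta\ne0$ at a fourth point. The isometry group is simply transitive on positively ordered triples at infinity. So there is an open set of isometries close to the identity that make the signs of $\delta$ alternate at the four points. By Lemma~\ref{monotone} the drop is then at least $4\pi$, a contradiction. Hence $f_1=f_2$ on $\Lambda$.

Now suppose that $f_1(x_0)\ne f_2(x_0)$ at a point of a gap $I$. Apply an isometry to both maps, and exchange them if necessary, so that both send $I$ to the diameter from $-1$ to $1$ and
\[
f_2(x_0)<0<f_1(x_0).
\]
Choose $x_1\in\Lambda$ that is not an endpoint of $I$. Its image lies on the upper half circle. Compose $f_1$ with a hyperbolic translation along the diameter towards $-1$, so short that the resulting map $\hat f_1$ still has $\hat f_1(x_0)>0$. This makes $\delta(x_1)>0$. Then compose with the rotation by $-\psi$, where $\psi>0$ is so small that $\delta(x_1)$ stays positive. At both ends of $I$ we now have $\delta=-\psi$.

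On $\overline I$ we have $F=e^{-i\psi}\hat f_1-f_2$, where $\hat f_1$ and $f_2$ are real and nondecreasing from $-1$ to $1$. So $F$ starts at the point $1-e^{-i\psi}$ of the upper half-plane and ends at the opposite point. It is real only where $\hat f_1=0$. Such points precede $x_0$, so $F=-f_2>0$ there. Thus $F$ has no zero on $\overline I$, and $\arg F$ decreases by $\pi$ across $I$. Since $(\alpha_1+\alpha_2)/2$ increases by $\pi$, the drop of $\vartheta$ across $I$ is $2\pi$.

This drop, and the signs of $\delta$ at $x_1$ and at the ends of $I$, persist under small changes of the isometry. Outside $I$ the sign of $\delta$ changes at least twice, so Lemma~\ref{monotone} gives a further drop of at least $2\pi$. This is again a contradiction.
\end{proof}

\subsection{Injectivity}

\begin{theorem}\label{injective}
For each $s\in\TX$ the minimizer $u_s\in\A_\Delta(s)$ is unique, and it is the map $u_D$ of \cite{FG1,FG2}. The map $\Phi:\TX\to\Q$ is injective, and $\Phi(\sigma)=0$.
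\end{theorem}

\begin{proof}
Let $u,u'$ be minimizers for $s,s'$, and suppose $\Phi(s)=\Phi(s')$. By Propositions~\ref{continuous} and~\ref{diffeo}, the maps $u_T,u'_T$ are polygonal, with the three corners as vertex set. The isometry in Theorem~\ref{rigid} fixes the vertices of $\Delta_T$, so it is the identity. Thus $u_T$ and $u'_T$ solve the same Dirichlet problem, and they are equal. By \eqref{trace}, $s_a-s'_a=g_e-g'_e$ for every side $a$ in $e$. Hence $s=s'$ in $\TX$. This proves uniqueness and injectivity.

A $W^{1,2}$ homeomorphism between bounded Lipschitz Jordan domains extends continuously to the closures, with monotone boundary values \cite{IO}. Applying this in the Klein model, we see that $\A_\Delta(s)$ contains every finite energy simplicial map that is a diffeomorphism of the open faces. It also contains the weak limits of such maps, among them $u_D$. By Proposition~\ref{diffeo}, $u_s$ is a competitor for $u_D$. So $u_D$ minimizes in $\A_\Delta(s)$ and equals $u_s$.

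Finally, the energy of a facewise diffeomorphism is at least twice the area of the target. When $s=\sigma$ the identity attains this bound, so $\Phi(\sigma)=0$.
\end{proof}

\begin{corollary}\label{bordered}
Let $\Sigma$ be a compact Riemann surface with nonempty boundary, and let $S_1,S_2$ be compact oriented hyperbolic surfaces with geodesic boundary. Let $f_j:\Sigma\to S_j$ be continuous maps that restrict to orientation-preserving harmonic diffeomorphisms of the interiors. If their Hopf differentials agree, then $f_2=I\circ f_1$ for an isometry $I:S_1\to S_2$.
\end{corollary}

\begin{proof}
Write $\Sigma=(\overline D\setminus\Lambda)/\Gamma$, where $\Gamma$ is a convex cocompact Fuchsian group with Cantor limit set $\Lambda$. Likewise $S_j$ is the convex core of $\Hyp/\Gamma_j$, and the limit set of $\Gamma_j$ has length zero. By cocompactness, a lift $\tilde f_j$ extends continuously to $\Lambda$ by the equivariant homeomorphism of limit sets. It is a continuous extension of a homeomorphism between open Jordan domains, so it is monotone on $\partial D$. Thus the lifts are polygonal.

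Theorem~\ref{rigid} gives $\tilde f_2=M\tilde f_1$ on $\partial D$. In particular $M$ conjugates the two representations of $\Gamma$, so it descends to an isometry $I$. The distance $d(M\tilde f_1,\tilde f_2)$ descends to a continuous subharmonic function on $\Sigma$ that vanishes on the boundary. It is therefore zero.
\end{proof}

\section{Minimizing maps to tripods}\label{STripod}

For a holomorphic quadratic differential $\varphi$ on $D$, put
\[
d_\varphi(z,z')=\inf_\alpha\int_\alpha|\re\sqrt\varphi|,
\]
where $\alpha$ ranges over piecewise smooth paths from $z$ to $z'$ in $D$. This is a continuous pseudometric. The completion of its metric quotient is the leaf space of the vertical foliation. A harmonic map to a tree can in general fold this leaf space. Monotonicity on the edges prevents that here.

\begin{theorem}\label{HM}
Let $v\in\A_Y(s)$ be a minimizer, and let $\varphi$ be the restriction of $q(s)$ to a face $T$. Then
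\begin{equation}\label{leaf}
d_\varphi(z,z')=d(v_T(z),v_T(z'))\qquad(z,z'\in D).
\end{equation}
Consequently the vertical foliations of $q(s)$ have leaf spaces $Y_T(s)$, induce matching measures on the edges, and represent $F(s)$. The minimizer $v$ is unique, and $q:\TX\to\Q$ is a proper embedding.
\end{theorem}

\begin{proof}
If $\varphi=0$, then $v_T$ is constant and \eqref{leaf} is clear. Suppose $\varphi\ne0$. On $\Omega_c=\{z\in D:v^c(z)>0\}$ the coordinate $w=v^c$ is harmonic, and $\varphi=(2w_z)^2dz^2$. So $|dw|=|\re\sqrt\varphi|$ there. For a path $\alpha$, the Lipschitz curve $v_T\circ\alpha$ has zero speed almost everywhere on the preimage of the center. Its length is therefore at most $\int_\alpha|\re\sqrt\varphi|$. This gives the inequality $\ge$ in \eqref{leaf}.

For the converse, apply Lemma~\ref{kneser} to $w$ and a level $r>0$. Along $\partial D$ the function $w$ rises on one side, falls on the next, and vanishes on the third. So the sets $U^\pm\cap\partial D$ are connected. If a component $U$ of $U^\pm$ missed $\partial D$, then $v_T$ would be constant on $\partial U$, equal to the point at height $r$ on the leg $c$. Replacing $v_T$ by this constant on $U$ would lower the energy. The lemma thus applies, and $w$ has no critical point in $\Omega_c$.

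For $r\in w(\Omega_c)$, the level set $\{w=r\}\cap D$ is then a properly embedded one-dimensional submanifold of $D$ whose complement has exactly two components. Each of its components separates $D$, so it is connected. The set $\Omega_c$ is also connected, as the increasing union of the sets $\{w>r\}\cap D$.

Given $z,z'\in\Omega_c$, cover the interval between $w(z)$ and $w(z')$ by the images of finitely many short gradient arcs. Connecting these arcs within level sets gives a path from $z$ to $z'$ on which $w$ is monotone. Therefore $d_\varphi(z,z')=|w(z)-w(z')|$ on $\Omega_c$, and by continuity on its closure in $D$.

The central fiber $P=\{z\in D:v_T(z)=0\}$ has empty interior, because $\varphi\ne0$. So the closures of the sets $\Omega_c$ cover $D$. They meet only in $P$, and $d_\varphi$ vanishes between points of $P$ lying in the same closure. Since $D$ is connected, $d_\varphi$ vanishes on $P\times P$. The triangle inequality now gives \eqref{leaf} for points in different closures.

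By Proposition~\ref{continuous}, $d_\varphi$ extends continuously to $\overline D$, and $v_T$ identifies the leaf space with $Y_T(s)$, corners going to tips. The measure induced on a side in the edge $e$ is $dg_e$, whichever face is used. The distances between the corners are the sums $h_c(s)+h_{c'}(s)$. So $q(s)$ determines all the $h_c(s)$, and hence $s$. It also determines $v$, since a point of $Y_T(s)$ is determined by its distances to the tips. Finally, $q$ is continuous and proper by Proposition~\ref{exist}.
\end{proof}

\section{Asymptotics of minimizing maps}\label{SAsym}

\subsection{Comparison of Energies}

In this subsection we use flat coordinates on the cusps of $(X,\sigma)$. Rescale the half-plane model of each corner $c$ by $e^{-h_c(\sigma)}$, and consider the strip
\[
0\le x\le e^{-h_c(\sigma)},\qquad y\ge1 .
\]
By \eqref{complete}, the coordinate $y$ is consistent across edges. Around each vertex, its level sets are copies of the link. Let $N(R)$ be the union of the sets $\{y>R\}$ in all the strips.

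Fix $s$, and let $v\in\A_Y(s)$ be the minimizer. In the strip of $c$, let $\rho$ be the distance from $v$ to the tip of the leg $c$ of $Y_T(s)$. On an edge $\rho=|t_e^\pm(s)-g_e|$, so $\rho$ is continuous on $N(1)$.

\begin{lemma}\label{decay}
We have $\displaystyle\int_{N(1)}(|\nabla v|+\rho)\,dx\,dy\le C|s|$.
\end{lemma}

\begin{proof}
Each vertex has a corner with $h_c(s)=0$. The two sides of its strip map to the other two closed legs, so every horizontal segment of that strip has a point mapping to the center. There $\rho=0$. Hence $\rho$ vanishes somewhere on each copy of the link. Integrating along the link gives, for $R\ge1$,
\begin{equation}\label{poincare}
\int_{N(R)\setminus N(R+1)}\rho^2\le C\big(\mathcal E(R)-\mathcal E(R+1)\big),
\end{equation}
where $\mathcal E(R)$ is the energy of $v$ on $N(R)$.

In each strip, move $v$ the fraction $\eta(y)=\min(1,(y-R)^+)$ of the way to the tip. On an edge the new distance to the tip is $(1-\eta)\rho$, a product of nonnegative nonincreasing functions of $y$. So the new map lies in $\A_Y(s)$. It is constant in each strip for $y\ge R+1$, and its gradient is at most $|\nabla v|+\rho$. Minimality and \eqref{poincare} give $\mathcal E(R)\le C(\mathcal E(R)-\mathcal E(R+1))$.

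Thus $\mathcal E(1+k)\le\theta^kE_Y(s)$ for a constant $\theta<1$. Apply the Cauchy--Schwarz inequality on each set $N(k)\setminus N(k+1)$, sum over $k$, and use \eqref{quadratic}.
\end{proof}

The next estimate plays the role of Minsky's comparison of energy with extremal length on surfaces \cite{Mi}.

\begin{theorem}\label{energy}
For all $s\in\TX$, $\ E_Y(s)\le E_\Delta(s)\le E_Y(s)+C(1+|s|)$.
\end{theorem}

\begin{proof}
The first inequality follows by composing with $\pi$. For the second, we lift $v$ to the ideal triangles.

We first push the cusps out to infinity. Let $\beta$ send the point $(x,y)$ of the strip of $c$ to height $\log y$ on the leg $c$, and send the rest of each face to the center. Then $\beta\in\A_Y(0)$. Let $v'$ be the midpoint of $v$ and $\beta$, scaled by the factor $2$. We have $v'\in\A_Y(s)$ and $|\nabla v'|\le|\nabla v|+|\nabla\beta|$.

Let $B_c:Y_T\to\R$ be the coordinate $c$ minus the other two coordinates. It is homogeneous, and concave along geodesics. In the strip of $c$ we have $B_c(v)=h_c(s)-\rho\ge-\rho$, so
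\begin{equation}\label{height}
B_c(v')\ge\log y-\rho .
\end{equation}

For each side $a$ of $T$, define $\Psi_a:Y_T\to\Delta_T$ as follows. It takes $\gamma_a^Y(t)$ to $\gamma_a(t)$, and it takes the remaining leg isometrically onto the altitude from $\gamma_a(0)$ to the opposite vertex. These three maps are 1-Lipschitz. They send each leg to asymptotic rays, so they are a bounded distance apart. If $a,a'$ are the sides at the corner $c$, the images under $\Psi_a,\Psi_{a'}$ of the point at height $r$ on the leg $c$ are joined by a horocyclic arc of length $e^{-r}$. Hence
\begin{equation}\label{close}
d(\Psi_a(p),\Psi_{a'}(p))\le C\min(1,e^{-B_c(p)})\qquad(p\in Y_T).
\end{equation}

Number the sides of $T$ by $1,2,3$, and write $[p,p']_t$ for geodesic interpolation in $\Delta_T$. Choose Lipschitz functions $\lambda,\mu:T\to[0,1]$, independent of $s$, with $\lambda=\mu=0$ on side $1$, with $\lambda=1$ and $\mu=0$ on side $2$, and with $\mu=1$ on side $3$. Here the Lipschitz condition in the strips refers to the flat metric. For $y\ge2$ we require that $\mu=0$ in the strip between sides $1$ and $2$, that $\lambda=0$ between sides $1$ and $3$, and that $\lambda=1$ between sides $2$ and $3$. In each strip the other function can be taken affine in $x$. Put
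\[
f_T=\big[\,[\Psi_1v',\Psi_2v']_\lambda\,,\,\Psi_3v'\,\big]_\mu .
\]
On the side $a$ this equals $\Psi_av'$, so $f$ satisfies \eqref{trace}.

By convexity of the distance, $|\nabla f|\le|\nabla v|+C$ on the compact complement of $N(2)$. So the energy of $f$ there exceeds that of $v$ by at most $C(1+|s|)$. In a strip of $N(2)$, the map $f$ interpolates only between the two maps in \eqref{close}. With \eqref{height} this gives
\[
|\nabla f|\le|\nabla v|+\frac1y+C\min\Big(1,\frac{e^\rho}y\Big)\le|\nabla v|+C\Big(\frac1y+\min(1,\rho)\Big).
\]
Therefore $|\nabla f|^2\le|\nabla v|^2+C(|\nabla v|+y^{-2}+\rho)$ on $N(2)$. Lemma~\ref{decay} now shows that $f\in\A_\Delta(s)$ and $E(f)\le E_Y(s)+C(1+|s|)$.
\end{proof}

\subsection{The Compactification}

\begin{theorem}\label{main}
The map $\Phi:\TX\to\Q$ is a proper topological embedding, and
\begin{equation}\label{estimate}
\|\Phi(s)-q(s)\|\le C(1+|s|)^{3/2}.
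\end{equation}
The map $\Phi/(1+\|\Phi\|)$ extends to a homeomorphism from $\overline{\TX}$ onto the closure of its image in $\Q$. It sends $[F(s)]$ to $q(s)/\|q(s)\|$.
\end{theorem}

\begin{proof}
Let $w=\pi\circ u_s\in\A_Y(s)$. Since $\pi$ is 1-Lipschitz, the pullback metric of $u_s$ minus that of $w$ is positive semidefinite. For such a form, the modulus of the Hopf coefficient is at most the trace. By Theorem~\ref{energy},
\[
\|\Phi(s)-\Hopf(w)\|\le E_\Delta(s)-E(w)\le C(1+|s|).
\]
Next apply Lemma~\ref{convex} to $w$ and the minimizer in $\A_Y(s)$. Here $K\le2(E(w)-E_Y(s))\le C(1+|s|)$, and both energies are at most $C(1+|s|)^2$. So $\|\Hopf(w)-q(s)\|\le C(1+|s|)^{3/2}$, which proves \eqref{estimate}.

By \eqref{estimate} and \eqref{quadratic}, $\|\Phi(s)\|\to\infty$ as $|s|\to\infty$. The map $\Phi$ is continuous by Proposition~\ref{exist} and injective by Theorem~\ref{injective}, so it is a proper embedding.

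Suppose $s_n\to[F(s)]$, where $|s|=1$. Then \eqref{estimate} and the continuity and homogeneity of $q$ give $\Phi(s_n)/|s_n|^2\to q(s)\ne0$. The stated extension is therefore continuous. It is injective on the boundary by Theorem~\ref{HM} and homogeneity. Boundary points go to differentials of norm one, and interior points go injectively to differentials of smaller norm. A continuous injection of the compact space $\overline{\TX}$ is a homeomorphism onto its image.
\end{proof}

\subsection{Linear Coordinates}

\begin{proposition}\label{nonlinear}
Let $X$ consist of three triangles glued along one edge, and let $\sigma=0$. Then $\Phi(\TX)$ is not a real linear subspace of $\Q$.
\end{proposition}

\begin{proof}
Let the common edge $e$ run from $A$ to $B$, and let $C_j$ be the third vertex of the $j$th face. A point of $\TX$ is a triple $(s_1,s_2,s_3)$ modulo constants. Suppose that $k\in\{1,2\}$ of the entries are $1$ and the others are $0$. Then each $Y_T(s)$ is the segment $[0,1]$, with center at $s_j$. The minimizer is a triple of functions $v_j$ that agree on $e$, with $v_j=1$ on $C_jB$ if $s_j=1$, and $v_j=0$ on $AC_j$ if $s_j=0$.

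Map each face conformally onto the Euclidean triangle with vertices
\[
A=0,\qquad C_j=\sqrt k,\qquad B=\sqrt k+i\sqrt{3-k}.
\]
These coordinates agree along $e$, because $\sigma=0$. Take $v_j=x/\sqrt k$ if $s_j=1$, and $v_j=y/\sqrt{3-k}$ if $s_j=0$. This triple lies in $\A_Y(s)$. Its normal derivatives sum to zero on $e$, and they vanish on the remaining sides where no value is prescribed. By Green's formula it is the minimizer.

So on each face $q(s)$ is a nonzero multiple of $dz^2$. In the disc coordinate it behaves at $A$ like a power with exponent $2\theta_k/\pi-2$, where $\theta_k=\arctan\sqrt{(3-k)/k}$ is the angle at $A$. Now let $s=(1,0,0)$, so that $-s=(0,1,1)$ in $\TX$. Since $\theta_1\ne\theta_2$, the differentials $q(s)$ and $q(-s)$ are linearly independent.

The embedding $\Phi$ commutes with the exchange of the second and third faces. The part of its image fixed by this exchange is therefore $\Phi(\R s)$. If the image were a linear space, this part would be a linear space homeomorphic to $\R$, that is, a line. By \eqref{estimate} the line would contain both $q(s)$ and $q(-s)$, which is impossible.
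\end{proof}

\begin{proposition}\label{gradient}
For every $X$ and $\sigma$, the function $E_\Delta$ is strictly convex and $C^1$, and its differential is a homeomorphism from $\TX$ onto the dual vector space.
\end{proposition}

\begin{proof}
If the right side of \eqref{defect} vanishes, then $\Phi(s)=\Phi(s')$ by Lemma~\ref{convex}, and so $s=s'$. This is strict convexity.

Fix $s$. For $r\in\TX$ choose a representative $(r_a)$ and a solution $h_c,t_e^\pm$ of \eqref{complete} for $r$. Choose smooth functions $\chi_e$ equal to $t_e^\pm$ near $\pm\infty$. Then choose a smooth vector field $V_r$ on each $\Delta_T$ that equals $h_c\nabla b_c$ near each corner $c$, and equals $(\chi_e(t)-r_a)\gamma_a'$ at $\gamma_a(t-s_a)$. All these choices can be made linear in $r$.

For small $r$, the map $G_r(p)=\exp_pV_r(p)$ is a diffeomorphism of each $\Delta_T$, and $G_r\circ u_s\in\A_\Delta(s+r)$. Near a corner $G_r(x,y)=(x,e^{h_c}y)$. So the pullback metric of $G_r$ depends smoothly on $r$, uniformly on $\Delta_T$. Hence $E(G_r\circ u_s)$ is a smooth function of $r$ that touches $E_\Delta(s+r)$ from above at $r=0$. A convex function with this property at every point is $C^1$.

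Strict convexity makes $dE_\Delta$ injective. Quadratic growth makes it surjective, since $E_\Delta-\ell$ attains a minimum for every linear functional $\ell$. Invariance of domain completes the proof.
\end{proof}

\end{document}
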